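\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defnintro}{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oX}{\overline{X}}
\newcommand{\od}{\bar d}
\newcommand{\KX}{K\!X}
\newcommand{\EX}{E\!X}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
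\DeclareMathOperator{\asdim}{asdim}

\title{A coarse Cartan--Hadamard theorem for expanding combings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engel and Wulff proved that the coarse assembly map is injective, and the
coarse co-assembly map surjective, for proper metric spaces with a coherent
and expanding combing. We prove that both maps are isomorphisms, and that
coherence can be weakened to properness. The reason is geometric: a space with
a proper and expanding combing is coarsely homotopy equivalent to the Euclidean
cone over a corona, and there is a converse. Neither properness nor
expandingness can be omitted, and coherence cannot be omitted if the corona is
to be a $Z$-set. We also show that the covering dimension of the corona of a
coherent and expanding combing is smaller than the asymptotic dimension.
\end{abstract}

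\tableofcontents

\section{Introduction}

A non-positively curved space looks from far away like the cone over its
boundary. Higson and Roe \cite{HR95} turned this picture into a proof of the
coarse Baum--Connes conjecture for hyperbolic spaces. Fukaya and Oguni
\cite{FO20} extended the argument to all proper coarsely convex spaces, a class
which also contains the proper $\mathrm{CAT}(0)$ and Busemann spaces and the
locally finite systolic complexes.

Engel and Wulff \cite{EW} replaced convexity by two qualitative conditions on a
combing, coherence and expandingness. They constructed a corona, showed that it
is a $Z$-set in a contractible compactification of the Rips complex, and
deduced the injectivity half of the conjecture. They asked which further
conditions make the space coarsely homotopy equivalent to the cone over its
corona \cite[Question~8.4]{EW}.

Some geometric hypothesis is needed for either half of the conjecture, even in
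bounded geometry. Surjectivity fails for certain warped cones \cite{KSV}, and a
recent preprint \cite{OAI} shows that injectivity can fail as well. In this
paper we determine which of the conditions of Engel and Wulff are needed for
which of their conclusions.

\subsection{Combings and cones}

Let $X$ be a metric space with base point $p$, and write $|x|=d(x,p)$.

\begin{defnintro}[{cf.~\cite[Definitions 2.4 and 2.6]{EW}}]
A \emph{combing} is a controlled map $H\colon X\times\N\to X$ such that
$H_0\equiv p$, $H_n(p)=p$ for all $n$, and on each bounded set $H_n=\id$ for
all large $n$. It is called
\begin{itemize}
\item \emph{proper} if $|H_n(x)|\to\infty$ as $\min\{n,|x|\}\to\infty$;
\item \emph{coherent} if $d(H_mH_n(x),H_m(x))$ is bounded uniformly in $x$ and
$m\le n$;
\item \emph{expanding} if there is an $R$ such that, for all $n$ and $r$, we
have $d(H_n(x),H_n(y))\le R$ whenever $d(x,y)\le r$ and $|x|$ is large enough
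in terms of $n$ and $r$.
\end{itemize}
We say that $H$ has \emph{controlled length} if there is a controlled function
$T\colon X\to\N$ with $H_n(x)=x$ for $n\ge T(x)$.
\end{defnintro}

Coherent combings are proper \cite[Lemma~2.7]{EW}. Quasi-geodesic combings are
proper and have controlled length. Coarsely convex spaces have quasi-geodesic
combings that are coherent and expanding \cite[Lemma~3.26]{EW}.

Two notions of coarse homotopy are in use. One puts no bound on the duration of
a homotopy, as in \cite{HR94,Wu}. The other requires the duration to be a
controlled function, as in \cite{FO20}, and we call it \emph{strict}. Both are
made precise in Definition~\ref{def_deformation}. We write $\cO Z$ for the
Euclidean cone over a compact metric space $Z$.

\begin{thmintro}[Theorem~\ref{thm_cone} and Corollary~\ref{cor_characterization}]
\label{thmA}
Let $X$ be an unbounded proper metric space with a proper and expanding combing
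$H$.

Then $X$ has a metrizable Higson dominated compactification $X\cup Z$ such that
$X$ is coarsely homotopy equivalent to $\cO Z$. If $H$ is coherent, one can
take for $Z$ the combing corona $\partial_HX$.

Moreover, an unbounded proper metric space is strictly coarsely homotopy
equivalent to a Euclidean cone if and only if it admits a proper and expanding
combing of controlled length.
\end{thmintro}

This answers the question of Engel and Wulff for both notions of homotopy. For
the first no further condition is needed. For the second it is necessary and
sufficient that $X$ admits some proper combing of controlled length.

\subsection{Assembly and co-assembly}

The next theorem strengthens \cite[Theorems 5.9 and 5.10]{EW}, which assume
coherence and give only injectivity of $\mu$ and surjectivity of $\mu^*$. It
contains the theorem of Fukaya and Oguni on the coarse Baum--Connes conjecture.
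No assumption on bounded geometry or on the length of the combing is made.

\begin{thmintro}[Theorem~\ref{thm_assembly}]\label{thmB}
Let $X$ be an unbounded proper metric space with a proper and expanding
combing, and let $Z$ be the corona from Theorem~\ref{thmA}.

Then the coarse assembly map
\[\mu\colon \KX_*(X)\to K_*(C^*X)\]
is an isomorphism, and so is the coarse co-assembly map
\[\mu^*\colon \tilde K_{1-*}(\fc(X;D))\to\KX^*(X;D)\]
for every $C^*$-algebra $D$. The reduced transgression maps of $Z$ are
isomorphisms for all generalized Steenrod (co-)homology theories.
\end{thmintro}

In particular, a finitely generated group of finite cohomological dimension
with a proper and expanding combing has a $\gamma$-element and satisfies the
strong Novikov conjecture (Corollary~\ref{cor_groups}). In
\cite[Theorem~5.18]{EW} the combing had to be coherent and coarsely
equivariant, and the classifying space had to be finite.

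\subsection{Dimension of the corona}

For groups, \cite[Theorem~6.2]{EW} bounds the cohomological dimension of the
combing corona by the asymptotic dimension. The following result answers
\cite[Question~8.11(2)]{EW}. It holds for spaces, and it is sharp for $\R^n$.

\begin{thmintro}[Theorem~\ref{thm_dimension}]\label{thmC}
If $H$ is a coherent and expanding combing on an unbounded proper metric space
$X$, then $\dim\partial_HX+1\le\asdim X$. If $X$ has bounded geometry, then
$\dim\partial_HX$ is finite.
\end{thmintro}

\subsection{Sharpness of the hypotheses}

\begin{thmintro}[Section~\ref{sec_examples}]\label{thmD}\mbox{}
\begin{enumerate}
\item There are proper metric spaces which admit a coherent combing and also an
expanding combing, but for which $\mu$ is not surjective, respectively not
injective.
\item There is a closed subset of a Euclidean space which has a proper and
expanding combing of controlled length, but none of whose metrizable Higson
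dominated coronas is a $Z$-set in the compactified Rips complex. It admits no
combing that is both coherent and expanding.
\item There is a proper geodesic space with a coherent and expanding combing
which is not strictly coarsely homotopy equivalent to any Euclidean cone.
\end{enumerate}
\end{thmintro}

Part~1 is derived from known counterexamples. It shows that neither hypothesis
of Theorem~\ref{thmB} can be omitted. Part~2 shows that the $Z$-set theorem
\cite[Theorem~5.7]{EW} fails for proper and expanding combings, whichever
corona one chooses. So Theorem~\ref{thmB} applies to spaces that are out of
reach of that theorem.

\section{Deformations and cones}

This section fixes conventions and provides two ways of constructing coarse
homotopies. Both rest on radial shrinking, a device that goes back to Higson
and Roe \cite{HR95} and is also central in \cite{FO20}.

\subsection{Conventions}

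All metric spaces are pointed, $B_r$ is the closed $r$-ball around the base
point, and products carry the sum metric. We have $0\in\N$, and a real time
index of a combing is rounded down. A map $f$ is \emph{controlled} if
$d(fx,fy)\le S(d(x,y))$ for some non-decreasing \emph{control function} $S$. It
is \emph{coarse} if in addition preimages of bounded sets are bounded.

We call a self-map \emph{$r$-trivial} if it fixes $B_r$ pointwise and maps the
complement of $B_r$ into itself. Compositions of $r$-trivial maps are
$r$-trivial. For any combing $H$ the maps $H_n$ have bounded image, and $H$ is
proper if and only if, for every $r$, almost all $H_n$ are $r$-trivial
\cite[Lemma~2.9]{EW}.

We call a metric space \emph{discrete} if its balls are finite and its
distances are integers. Every proper metric space is coarsely equivalent to a
discrete one: take a separated net and round distances up. Combings with any of
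the above properties, Higson dominated coronas and combing coronas are
transported by coarse equivalences \cite[Section~2]{EW}. We may therefore pass
to discrete spaces whenever this is convenient.

A \emph{gauge} is an unbounded, non-decreasing, $1$-Lipschitz function
$\rho\colon[0,\infty)\to[0,\infty)$ with $\rho(0)=0$. Given numbers
$t_1,t_2,\dots$, there is a gauge such that $\rho(t)\ge k$ implies $t\ge t_k$
for all integers $k\ge1$. A gauge is \emph{sufficiently slow} if it satisfies
finitely many prescribed conditions of this form.

\subsection{Deformations}

\begin{defn}\label{def_deformation}
A \emph{deformation} from $F_0$ to $F_\infty\colon Y\to Y'$ is a controlled map
$F\colon Y\times\N\to Y'$ such that
\begin{enumerate}
\item on each bounded set $F_n=F_\infty$ for all large $n$, and
\item $\inf_n|F_n(y)|\to\infty$ as $|y|\to\infty$.
\end{enumerate}
It has \emph{controlled length} if $F_n(y)=F_\infty(y)$ for $n\ge T(y)$, where
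$T\colon Y\to\N$ is controlled.

\emph{Coarse homotopy} is the equivalence relation on coarse maps generated by
deformations. \emph{Strict coarse homotopy} is the one generated by
deformations of controlled length.
\end{defn}

Both relations are compatible with composition, and close maps are strictly
homotopic. A map close to $F_0$ also deforms to $F_\infty$. Deformations of
controlled length can be reversed and concatenated. Hence strictly homotopic
maps are joined by a single one, and strict coarse homotopy is the relation
used in \cite{FO20}.

A statement similar to Part~(b) of the next lemma appears in
\cite[Proposition~4.7]{DS}.

\begin{lem}\label{lem_shrink}
Let $H$ be a proper combing on $Y$.
\begin{enumerate}[(a)]
\item For every gauge $\rho$ the map $s_\rho(y)=H_{\rho(|y|)}(y)$ deforms to
the identity.
\item If $H$ has controlled length, then coarsely homotopic maps with domain
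$Y$ are strictly coarsely homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
The map $(y,n)\mapsto H_{n+\rho(|y|)}(y)$ is a deformation because $H$ is
proper. It has controlled length if $H$ has.

For (b), let $F$ be a deformation with domain $Y$. Choose $b_k$ such that
$F_n=F_\infty$ on $\im H_k$ for $n\ge b_k$. For sufficiently slow $\rho$ we
have $b_{\lfloor\rho(t)\rfloor}\le t+b_0$ for all $t$. Then $F_n\circ s_\rho$
is a deformation of controlled length, so all three homotopies in
$F_0\simeq F_0s_\rho\simeq F_\infty s_\rho\simeq F_\infty$ are strict.
\end{proof}

\subsection{Maps into cones}

Let $(Z,\od)$ be a non-empty compact metric space, normalized to have diameter
at most~$2$. The \emph{Euclidean cone} is
$\cO Z=Z\times[0,\infty)/Z\times\{0\}$ with the metric
\[d((z,t),(z',t'))=|t-t'|+\min\{t,t'\}\,\od(z,z').\]
Its radial combing $c_n(z,t)=(z,\min\{t,n\})$ is coherent, expanding and of
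controlled length, with combing corona $Z$ \cite[Lemma~3.5]{EW}. We write maps
into $\cO Z$ as pairs $(u,\ell)$ and call $u$ the \emph{angular part}.

\begin{lem}\label{lem_angular}
Let $U_j\colon Y\to Z$, $j\in\N\cup\{\infty\}$, be maps such that on each
bounded set $U_j=U_\infty$ for large $j$. Assume that, for every $r$,
\[v_r(y)=\sup\{\od(U_j(y),U_{j'}(y'))\mid d(y,y')\le r,\ |j-j'|\le1\}\]
tends to $0$ as $|y|\to\infty$.

Then $(y,j)\mapsto(U_j(y),\rho(|y|))$ is a deformation for every sufficiently
slow gauge $\rho$. Any two coarse maps $Y\to\cO Z$ with angular parts $U_0$ and
$U_\infty$ are coarsely homotopic.
\end{lem}

\begin{proof}
Let $\rho$ be so slow that $\rho(|y|)\ge k\ge1$ implies $v_k(y)\le1/(k+1)$. For
an integer $r\ge1$ the product $\rho(|y|)v_r(y)$ is then at most $1$ if
$\rho(|y|)\ge r$, and at most $2r$ otherwise. Thus the map is controlled, and
the other conditions are clear.

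If $(u,\ell)$ is coarse and $\ell'\le\ell$ is a coarse function, then
$(u,\min\{\ell,\ell'+n\})$ is a deformation from $(u,\ell')$ to $(u,\ell)$. By
passing to the minimum of the radial parts, we see that two coarse maps with
the same angular part are coarsely homotopic. This gives the second claim.
\end{proof}

\section{Adapted compactifications}\label{sec_adapted}

In Section~\ref{sec_criterion} we give a criterion for a space to be equivalent
to the cone over a given corona. It is easily verified for coherent combings.
The main work is in Section~\ref{sec_incoherent}, where we construct a corona
without coherence.

\subsection{A criterion}\label{sec_criterion}

Let $X$ be unbounded and discrete, and let $\oX=X\cup Z$ be a metrizable
compactification. Fix a metric $\od$ on $\oX$ of diameter at most $2$. By
Hausdorff's extension theorem its restriction to $Z$ can be prescribed. Assume
that $\oX$ is \emph{Higson dominated}, which means that for every $r$
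\[\sup\{\od(x,y)\mid y\in X,\ d(x,y)\le r\}\to0\quad\text{as }|x|\to\infty.\]

\begin{defn}\label{def_adapted}
A proper combing $G$ of $X$ is \emph{adapted} to $\oX$ if it extends to a map
$G\colon\oX\times\N\to X$ with $G_0\equiv p$ for which there are constants $C$,
$\delta_n>0$, $\varepsilon_n\to0$ and a map
$\Lambda\colon Z\times\N\times\N\to\oX$ with the following properties.
\begin{enumerate}[({A}1)]
\item $d(G_n(x),G_n(y))\le C$ for all $x,y\in\oX$ with $\od(x,y)<\delta_n$.
\item $\Lambda(z,n,0)=G_n(z)$, and for each $n$ we have
$\Lambda(-,n,j)=\id_Z$ for all large $j$.
\item $\od(\Lambda(z,n,j),Z)\le\varepsilon_n$, and
$\od(\Lambda(z,n,j),\Lambda(z',n',j'))\le\varepsilon_n$ whenever
$\od(z,z')<\delta_n$, $|n-n'|\le1$ and $|j-j'|\le1$.
\end{enumerate}
\end{defn}

By compactness this notion does not depend on $\od$. Approximating points of
$Z$ by points of $X$ and using (A1), we find a constant $C_1$ such that
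\begin{equation}\label{eq_rays}
d(G_n(z),G_{n+1}(z))\le C_1\quad\text{for all }z\in Z,\ n\in\N,
\qquad \inf_{z\in Z}|G_n(z)|\xrightarrow{n\to\infty}\infty.
\end{equation}
Moreover, each $G_n(Z)$ is bounded. Let $\pi\colon\oX\to Z$ send every point to
a $\od$-nearest point of $Z$.

\begin{prop}\label{prop_criterion}
Let $G$ be adapted to $\oX$. For sufficiently slow gauges $\rho$ and $\sigma$
the maps
\[f\colon X\to\cO Z,\ x\mapsto(\pi(x),\rho(|x|)),\qquad
g\colon\cO Z\to X,\ (z,t)\mapsto G_{\sigma(t)}(z)\]
are coarse, $gf$ deforms to $\id_X$, and $fg$ is coarsely homotopic to
$\id_{\cO Z}$.
\end{prop}

\begin{proof}
Choose $\sigma$ such that $\sigma(t)\ge n\ge1$ implies $t>n+n/\delta_n$.
Consider points $(z,t)$ and $(z',t')$ at distance at most $r$, and put
$n=\lfloor\sigma(t)\rfloor$ and $n'=\lfloor\sigma(t')\rfloor$. If $n\ge r\ge1$,
then $\min\{t,t'\}>n/\delta_n$, and so
\begin{equation}\label{eq_near}
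\od(z,z')<\delta_n\quad\text{and}\quad|n-n'|\le r+1.
\end{equation}
By (A1) and \eqref{eq_rays} the images of the two points under $g$ are at most
$C+(r+1)C_1$ apart. The pairs with $n<r$ lie in a bounded set, which has
bounded image. Thus $g$ is controlled, and by \eqref{eq_rays} it is coarse.

Since $\od(x,\pi(x))\to0$ as $|x|\to\infty$ and $\oX$ is Higson dominated,
Lemma~\ref{lem_angular} applies to the constant family $U_j=\pi|_X$. Hence $f$
is coarse for sufficiently slow $\rho$. We also require that $\rho(|x|)\ge
n\ge1$ implies $\od(x,\pi(x))<\delta_n$. As $\sigma(t)\le t$, Property (A1)
shows that $gf$ is $C$-close to $x\mapsto G_{\sigma\rho(|x|)}(x)$. So $gf$
deforms to the identity by Lemma~\ref{lem_shrink}(a).

Finally, put $U_j(z,t)=\pi\Lambda(z,\lfloor\sigma(t)\rfloor,j)$, using any
fixed $z$ at the cone point. By (A2), $U_0$ is the angular part of $fg$ and
$U_\infty$ is that of the identity. By \eqref{eq_near} and (A3), for large $t$
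the quantity $v_r(z,t)$ is bounded by a sum of boundedly many $\varepsilon_m$
with $|m-\sigma(t)|\le r+2$. It therefore tends to $0$, and
Lemma~\ref{lem_angular} applies.
\end{proof}

\subsection{Coherent combings}

The \emph{combing compactification} $\oX^H=X\cup\partial_HX$ of a proper
combing is the spectrum of the $C^*$-algebra of bounded continuous functions
$\varphi$ of vanishing variation with $\varphi\circ H_n\to\varphi$ uniformly.
It is Higson dominated and metrizable \cite[Lemma~2.16]{EW}.

A \emph{standard extension} of $H$ is obtained as follows. For each
$z\in\partial_HX$ choose a sequence $x_k\to z$ in $X$ along which every
$H_n(x_k)$ is eventually constant, and let $H_n(z)$ be the eventual value.

\begin{prop}\label{prop_coherent}
A coherent and expanding combing $H$ on an unbounded discrete space is adapted
to $\oX^H$ by means of a standard extension, and
$\sup_{x\in\oX^H}\od(H_n(x),x)\to0$.
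\end{prop}

\begin{proof}
By \cite[Lemma~5.6]{EW} there is a constant $R'$ such that, for each $n$, every
point of $\oX^H$ has a neighborhood which $H_n$ maps into a ball of radius
$R'$. Lebesgue's covering lemma gives (A1) with $C=2R'$, and we may assume
$\delta_n\to0$.

Apply the condition $\varphi\circ H_n\to\varphi$ to the functions $\od(-,y)$,
with $y$ ranging over a fine finite net. This gives
$\sup_{x\in X}\od(H_n(x),x)\to0$, and the bound passes to the standard
extension. Now (A2) and (A3) hold with $\Lambda(z,n,j)=z$ for $j\ge1$.
\end{proof}

\subsection{Combings that are not coherent}\label{sec_incoherent}

Without coherence the maps $H_n$ do not form an inverse system. We obtain one
by taking infinite compositions along a sparse sequence of times, and
expandingness keeps these compositions controlled. The resulting rays need not
converge to their end points in the corona. They return to them along loops,
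which we contract using the two-parameter family $H_sH_t$.

\begin{prop}\label{prop_incoherent}
Let $X$ be an unbounded discrete space with a proper and expanding combing $H$.

Then $X$ has a metrizable Higson dominated compactification with an adapted
combing.
\end{prop}

\begin{proof}
Let $R\ge1$ be an expansion constant and $S$ a control function of $H$.

\step{The maps $h_i$.}
We choose integers $r_i$, $n_i$, $m_i$ recursively, beginning with $r_0=-1$ and
$n_0=m_0=0$. Given $r_i$, proceed as follows.
\begin{enumerate}[(1)]
\item Choose $n_i$ such that $H_t$ is $r_i$-trivial for all $t\ge n_i$. Put
$K_i=\bigcup_{t\in\N}H_t(\im H_{n_i})$. This is a finite set containing
$\im H_{n_i}$.
\item Choose $m_i\ge n_i$ such that $H_t$ fixes $K_i$ pointwise for all
$t\ge m_i$. Put
\[\tau_i(x)=\max\{n_i,\,m_i-d(x,K_i)\},\qquad h_i(x)=H_{\tau_i(x)}(x).\]
The map $h_i$ is $r_i$-trivial, fixes $K_i$, has finite image and has the
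control function $r\mapsto S(2r)$. Outside a finite set it agrees with
$H_{n_i}$.
\item Choose $r_{i+1}>r_i$ such that $K_i\subset B_{r_{i+1}}$, and such that
for $|x|>r_{i+1}$ we have $\tau_i(x)=n_i$ and
\begin{equation}\label{eq_contract}
d(x,y)\le3R+i\implies d(h_i(x),h_i(y))\le R.
\end{equation}
This is possible because $H$ is expanding.
\end{enumerate}

\step{The maps $q_i$.}
Define $q_i(x)=h_ih_{i+1}\cdots h_j(x)$ for any $j\ge i$ with
$|x|\le r_{j+1}$. This does not depend on $j$. We have $q_0\equiv p$ and
$q_i=h_iq_{i+1}$. The map $q_i$ is $r_i$-trivial, fixes $K_i$ and has finite
image. Put
\[V_i=\{(x,y)\mid x=y,\text{ or }|x|,|y|>r_i\text{ and }
d(q_i(x),q_i(y))\le R\}.\]
If $|x|>r_{i+1}$, then $|q_{i+1}(x)|>r_{i+1}$. Therefore
\begin{equation}\label{eq_far}
q_i(x)=H_{n_i}q_{i+1}(x)\in K_i\quad\text{and}\quad(x,q_i(x))\in V_i
\qquad\text{for }|x|>r_{i+1}.
\end{equation}

We claim that the maps $q_i$ have a common control function, and that for fixed
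$i$ and $r$ all but finitely many pairs at distance at most $r$ lie in $V_i$.
Let $d(x,y)\le r$ and $|y|\le|x|$, and let $j$ be given by
$r_j<|x|\le r_{j+1}$. For $i>j$ the map $q_i$ fixes both points, and
$d(q_j(x),q_j(y))\le S(2r)$. We have $|q_i(x)|>r_i$ for all $i\le j$. If
$j\ge S(2r)+1$, then \eqref{eq_contract} and downward induction give
$d(q_i(x),q_i(y))\le R$ for all $i<j$. The remaining pairs are finite in
number, and each of them is fixed by almost all $q_i$. This proves the claim.

\step{The compactification.}
The sets $V_i$ are symmetric, and their intersection is the diagonal. By
\eqref{eq_contract} we have $V_{i+1}\circ V_{i+1}\circ V_{i+1}\subset V_i$. So
they form a base of a metrizable uniform structure on $X$. It is totally
bounded because $B_{r_i}$ and $\im q_i$ are finite. Let $\oX=X\cup Z$ be the
completion, which is compact and metrizable.

The points of $X$ are isolated in $\oX$, since a point of $B_{r_i}$ is
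$V_i$-related only to itself. Thus $\oX$ is a compactification, and it is
Higson dominated by the claim. Fix a metric $\od$ on it, and choose
$\kappa_i>0$ and a decreasing sequence $\eta_i\to0$ such that for $x,y\in X$
\[\od(x,y)<\kappa_i\implies(x,y)\in V_i\implies\od(x,y)\le\eta_i.\]

For each $z\in Z$ choose a sequence in $X$ converging to $z$ along which every
$q_i$ is eventually constant. Call the eventual value $z_i=q_i(z)$. Then
\begin{equation}\label{eq_qcont}
d(q_i(x),q_i(y))\le R\quad\text{for all }x,y\in\oX\text{ with }
\od(x,y)<\kappa_i,
\end{equation}
and by \eqref{eq_far}
\begin{equation}\label{eq_zi}
z_i=h_i(z_{i+1})=H_{n_i}(z_{i+1}),\qquad|z_i|>r_i,\qquad\od(z,z_i)\le\eta_i.
\end{equation}

\step{The combing.}
Choose $\ell_i\ge1$ so large that $L_i=n_i+\ell_i$ is at least
$\max\{m_i,m_{i+1}\}$ and $H_t$ fixes $\im q_{i+1}$ for all $t\ge L_i$. Put
$a_0=0$ and $a_{i+1}=a_i+\ell_i$. For $x\in\oX$ and $0\le k\le\ell_i$ define
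\[G_{a_i+k}(x)=H_{\tau_i(y)+k}(y),\qquad\text{where }y=q_{i+1}(x).\]
For $k=0$ this is $q_i(x)$, and for $k=\ell_i$ it is $q_{i+1}(x)$. So the
definitions on consecutive blocks agree. By the claim, $G$ is controlled on
$X\times\N$. It is $r_i$-trivial from time $a_i$ on, so it is a proper combing.
By \eqref{eq_qcont}, Property (A1) holds with $C=S(2R)$ and
$\delta_n=\min\{\kappa_{i+1},1/(n+1)\}$ for $a_i\le n<a_{i+1}$.

\step{Contracting the loops.}
Fix $i\ge1$ and write $\ell=\ell_i$ and $L=L_i$. For $z\in Z$ and
$0\le k\le\ell$ put
\[w=G_{a_i+k}(z)=H_{n_i+k}(z_{i+1}).\]
Since $z_{i+1}\in\im H_{n_{i+1}}$, the point $w$ lies in $K_{i+1}$ and is fixed
by $q_{i+1}$. Therefore
\[q_i(w)=h_i(w)=H_sH_t(z_{i+1})\quad\text{with}\quad
(s,t)=(\tau_i(w),\,n_i+k)\in[n_i,L]^2.\]
We define a path $\lambda(z,k,j)$, $0\le j\le2\ell$, from $q_i(w)$ to $z_i$ in
two stages.

During the first $\ell$ steps, move $s$ and $t$ by one unit per step towards
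\[s^*=\min\{L,\,n_i+2(\ell-k)\}\quad\text{and}\quad t^*=\min\{L,\,n_i+2k\},\]
each stopping on arrival. Let $\lambda$ be the current value of
$H_sH_t(z_{i+1})$. One of $s^*$, $t^*$ equals $L$, and $H_L$ fixes $K_{i+1}$.
Hence this stage ends at $H_v(z_{i+1})$ with $v=\min\{s^*,t^*\}$.

During the remaining $\ell$ steps, lower $v$ by one unit per step until it
reaches $n_i$, and let $\lambda=H_v(z_{i+1})$. This stage ends at $z_i$.

These paths have three properties.
\begin{enumerate}[(i)]
\item They avoid $B_{r_i}$, because all time parameters are at least $n_i$.
\item For $k=0$ and $k=\ell$ they are constantly $z_i$. Indeed, for $k=0$ we
have $w=z_i\in K_i$ and $t=t^*=v=n_i$, while $s$ increases from $m_i$ to $L$.
For $k=\ell$ we have $w=z_{i+1}$, $s=s^*=v=n_i$ and $t=t^*=L$.
\item There is a constant $C'$, depending only on $R$ and $S$, such that
$d(\lambda(z,k,j),\lambda(z',k',j'))\le C'$ whenever $\od(z,z')<\kappa_{i+1}$,
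$|k-k'|\le1$ and $|j-j'|\le1$. Indeed, $d(z_{i+1},z'_{i+1})\le R$, so the
initial parameters differ by at most $S(R+1)+1$ and the targets by at most $2$.
The current value of a parameter is the median of $a-j$, $b$ and $a+j$, where
$a$ is its initial value and $b$ its target. This is $1$-Lipschitz in each of
$a$, $b$ and $j$.
\end{enumerate}

\step{The map $\Lambda$.}
For $i\ge1$ and $0\le k\le\ell_i$ put
\[\Lambda_i(z,k,j)=\begin{cases}
G_{a_i+k}(z)&\text{if }j=0,\\
h_{i-1}(\lambda(z,k,j-1))&\text{if }1\le j\le2\ell_i+1,\\
z&\text{if }j>2\ell_i+1.
\end{cases}\]
Set $\Lambda(z,a_i+k,j)=\Lambda_i(z,k,j)$ for $k<\ell_i$. For $n<a_1$ set
$\Lambda(z,n,0)=G_n(z)$ and $\Lambda(z,n,j)=z$ for $j\ge1$. Then (A2) holds. It
remains to check that the distances in (A3) tend to $0$ uniformly as
$i\to\infty$.

By (i), all values of $\Lambda_i$ lie outside $B_{r_{i-1}}$, so their distance
to $Z$ tends to $0$. Within the first or the second case of the definition,
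neighboring values are a uniformly bounded $d$-distance apart, by (iii) and the
control on $H$ and $h_{i-1}$. Their $\od$-distance tends to $0$ because $\oX$
is Higson dominated. Within the third case the distance is at most $\delta_n$.

The step from $j=0$ to $j=1$ goes from $w$ to $q_{i-1}(w)$, where $|w|>r_i$. It
has $\od$-length at most $\eta_{i-1}$ by \eqref{eq_far}. The step from the
second case to the third goes from $z_{i-1}$ to $z$, and has $\od$-length at
most $\eta_{i-1}$ by \eqref{eq_zi}.

Finally, by (ii) all values of $\Lambda_i(z,\ell_i,-)$ and
$\Lambda_{i+1}(z,0,-)$ belong to $\{z_{i-1},z_i,z_{i+1},z\}$. So passing from
one block to the next adds at most $2\eta_{i-1}$. This proves (A3).
\end{proof}

\subsection{The Cartan--Hadamard theorem and its converse}

\begin{thm}\label{thm_cone}
Let $X$ be an unbounded proper metric space with a proper and expanding combing
$H$.

Then there are a metrizable Higson dominated compactification $X\cup Z$ and a
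coarse homotopy equivalence $f\colon X\to\cO Z$ with the following properties.
\begin{enumerate}
\item If $x\to z\in Z$, then the angular part of $f(x)$ tends to $z$.
\item There is a homotopy inverse $g$ such that $gf$ deforms to $\id_X$.
\item If $X$ admits some proper combing of controlled length, then $f$ is a
strict equivalence.
\end{enumerate}
If $H$ is coherent, the compactification can be taken to be $\oX^H$. The metric
on $Z$ can be any compatible one of diameter at most $2$.
\end{thm}

\begin{proof}
Pass to a discrete space and combine Proposition~\ref{prop_criterion} with
Proposition~\ref{prop_coherent} or~\ref{prop_incoherent}. For the third
property apply Lemma~\ref{lem_shrink}(b) to $X$ and to $\cO Z$.
\end{proof}

\begin{cor}\label{cor_characterization}
Let $X$ be an unbounded proper metric space.
\begin{enumerate}[(a)]
\item $X$ admits a proper and expanding combing if and only if there are coarse
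maps $f\colon X\to\cO Z$ and $g\colon\cO Z\to X$, for some compact metric space
$Z$, such that $gf$ deforms to $\id_X$.
\item $X$ admits a proper and expanding combing of controlled length if and
only if it is strictly coarsely homotopy equivalent to a Euclidean cone.
\end{enumerate}
\end{cor}

\begin{proof}
The forward implications are contained in Theorem~\ref{thm_cone}. Conversely,
let $F$ be a deformation from $gf$ to the identity. Take the image of the cone
point as the base point $p$, put $\ell(x)=\lceil|f(x)|\rceil$, and define
\[H_n(x)=\begin{cases}g(c_n(f(x)))&\text{if }n\le\ell(x),\\
F_{n-\ell(x)}(x)&\text{if }n\ge\ell(x).\end{cases}\]
This map is controlled because $\ell$ is. After redefining $H_n(p)=p$ it is a
proper combing, and it has controlled length if $F$ has.

Fix $n$ and $r$. If $d(x,y)\le r$ and $|x|$ is large, then the first formula
applies to both points and $d(c_nf(x),c_nf(y))\le1$. So $H$ is expanding, with
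constant the value at $1$ of a control function of $g$.
\end{proof}

\section{Transgression, assembly and co-assembly}

We use the notation of \cite[Section~4]{EW}. For a discrete space $X$, the Rips
complex $\cP(X)=\bigcup_RP_R(X)$ is regarded as a $\sigma$-locally compact
space. A generalized Steenrod theory $E$ gives coarse theories
$\EX_*(X)=E_*^{\mathit{lf}}(\cP(X))$ and $\EX^*(X)=E_c^*(\cP(X))$. A Higson
dominated corona $Z$ gives a $\sigma$-compactification $\overline{\cP(X)}$. The
reduced transgression maps
\[\EX_*(X)\to\tilde E_{*-1}(Z)\quad\text{and}\quad
\tilde E^{*-1}(Z)\to\EX^*(X)\]
come from the connecting homomorphisms of the pair $(\overline{\cP(X)},Z)$.

The next lemma is a version of the homotopy invariance theorem of Higson and
Roe \cite{HR94}; see also \cite{Wu}. We include the proof because we need it
for homotopies of unrestricted length.

\begin{lem}\label{lem_invariance}
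Coarsely homotopic maps between proper metric spaces induce the same
homomorphisms on $\EX_*$, on $\EX^*$ and on the $K$-theory of Roe algebras.
\end{lem}

\begin{proof}
Let $F\colon Y\times\N\to Y'$ be a deformation, with $Y$ and $Y'$ discrete.
Affine interpolation gives a proper continuous $\sigma$-map
$\cP(Y)\times[0,\infty]\to\cP(Y')$. This settles the cases of $\EX_*$ and
$\EX^*$.

The Roe algebra $C^*Y$ is the closure of the operators on
$\ell^2(Y;\mathcal H)$ with finite propagation and compact matrix entries,
where $\mathcal H=\ell^2\N$. For $t\in[0,\infty]$ let $\xi_t(y)\in\ell^2Y'$ be
the unit vector obtained by interpolating linearly between the vectors
$\delta_{F_n(y)}$ and normalizing. Put $\mathcal H'=\ell^2(Y;\mathcal H)$ and
define isometries
\[V_t\colon\ell^2(Y;\mathcal H)\to\ell^2(Y';\mathcal H'),\qquad
\delta_y\otimes v\mapsto\xi_t(y)\otimes(\delta_y\otimes v).\]
They are Lipschitz in $t\in[0,\infty)$. The maps $\phi_t=\operatorname{Ad}V_t$
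induce $(F_0)_*$ for $t=0$ and $(F_\infty)_*$ for $t=\infty$.

If $a\in C^*Y$ has finite propagation, then the operators $\phi_t(a)$ have
uniformly bounded propagation. By the two conditions on a deformation, each
matrix entry of $\phi_t(a)$ is compact and equals that of $\phi_\infty(a)$ for
large $t$. Hence $\bigoplus_{n\in\N}(\phi_{n+\theta}(a)-\phi_\infty(a))$ lies
in the Roe algebra of $Y'$ for $\theta\in[0,1]$. By density this holds for all
$a\in C^*Y$. For a unitary $u\in1+C^*Y$ it follows that
\[W_\theta=\bigoplus_{n\in\N}\phi_{n+\theta}(u)\,\phi_\infty(u)^*\]
is a norm continuous path of unitaries in $1+C^*Y'$. Since
$W_0=\phi_0(u)\phi_\infty(u)^*\oplus W_1$, we get $(F_0)_*[u]=(F_\infty)_*[u]$.

This treats $K_1$, as matrices can be absorbed into $\mathcal H$. The same
argument applies after tensoring with $C(S^1)$, which gives the claim for
$K_0$.
\end{proof}

For co-assembly we use a similar swindle. Without coefficients, results of this
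kind for hyperbolic and $\mathrm{CAT}(0)$ spaces are due to Willett \cite{Wi}.
Recall from \cite{EM06} that $\bar\fc(X;D)$ consists of the bounded continuous
functions $X\to D\otimes\fK$ of vanishing variation, and that $\fc(X;D)$ is its
quotient by $C_0(X,D\otimes\fK)$.

\begin{lem}\label{lem_onto}
Let $X$ be unbounded and discrete, and let $G$ be a combing adapted to
$\oX=X\cup Z$. Then $K_*(C(Z)\otimes D\otimes\fK)\to K_*(\fc(X;D))$ is
surjective for every $C^*$-algebra $D$.
\end{lem}

\begin{proof}
By polar decomposition outside a finite set, any class in $K_1(\fc(X;D))$ is
represented by a unitary-valued function $u\colon X\to1+D\otimes\fK$ of
vanishing variation. Put $u_n=u\circ G_n$. The map $G$ is controlled, and $G_n$
is $r$-trivial for large $n$. This has two consequences. First,
$\|u_n-u_{n+1}\|\to0$. Second, for all $r$ and $\varepsilon>0$ there is a
finite set outside which the $r$-variation of $u_n$ is less than $\varepsilon$
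for all large $n$.

By (A1), every point of $Z$ has a neighborhood disjoint from $B_n$ on whose
intersection with $X$ the function $u_n$ varies by at most $\varepsilon'_n$,
where $\varepsilon'_n\to0$. Cover $\oX$ by finitely many such neighborhoods and
singletons. A partition of unity gives continuous functions
$v_n\colon\oX\to1+D\otimes\fK$ whose values are convex combinations of values
of $u$, and such that
\[\|v_n|_X-u_n\|\le\varepsilon'_n\quad\text{and}\quad v_n=u_n\text{ on }B_n.\]
Each $v_n$ has vanishing variation because $\oX$ is Higson dominated. By the
second consequence above, the variation vanishes uniformly in $n$.

Choose $N$ such that $\varepsilon'_n$ and $\|u_n-u_{n+1}\|$ are less than
$1/10$ for $n\ge N$. For $\theta\in[0,1]$ put
\[W_\theta=\bigoplus_{n\ge N}\big((1-\theta)v_n+\theta v_{n+1}\big)u^*.\]
The summands have uniformly bounded inverses, and at each point of $X$ almost
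all of them equal $1$. So $W_\theta$ is a norm continuous path of invertible
elements of $1+\bar\fc(X;D\otimes\fK)$. As $W_0=v_Nu^*\oplus W_1$, we get
$[u]=[v_N]$. This class comes from $v_N|_Z$.

For $K_0$, repeat the argument with $u\in1+C(S^1)\otimes\bar\fc(X;D)$. The
values $u(x)$ then form an equicontinuous family of functions on $S^1$, and so
do their convex combinations. Hence
$W_\theta\in1+C(S^1)\otimes\bar\fc(X;D\otimes\fK)$, as required.
\end{proof}

\begin{thm}\label{thm_assembly}
Let $X$ and $Z$ be as in Theorem~\ref{thm_cone}.

Then the reduced transgression maps, the coarse assembly map, and the coarse
co-assembly map with arbitrary coefficients are isomorphisms.
\end{thm}

\begin{proof}
We may assume that $X$ is discrete. By Lemma~\ref{lem_invariance}, the map
$f\colon X\to\cO Z$ induces isomorphisms on all coarse (co-)homology groups
$\EX$ and on the $K$-theory of the Roe algebras.

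Since $f$ extends by the identity of $Z$, it intertwines the transgression maps
of $X$ and of $\cO Z$. The latter are isomorphisms by
\cite[Lemma~4.17 and Theorem~5.7]{EW}, applied to the radial combing.

Give $Z$ the metric of an embedding into the unit sphere of a Hilbert space.
The coarse assembly map of the cone over any such compact set is an
isomorphism. This is due to Higson and Roe \cite{HR95}, and
\cite[Appendix~B]{FO12} removes their assumption that $Z$ be
finite-dimensional. By naturality, the assembly map of $X$ is an isomorphism.

Finally, by naturality of connecting homomorphisms the transgression map
factors as
\[\tilde K^{*-1}(Z;D)\to\tilde K_{1-*}(\fc(X;D))
\xrightarrow{\ \mu^*\ }\KX^*(X;D);\]
see the proof of \cite[Theorem~5.10]{EW}. The composition is bijective, and the
first map is surjective by Lemma~\ref{lem_onto}. So both maps are bijective.
\end{proof}

\begin{cor}\label{cor_groups}
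Let $\Gamma$ be a finitely generated group of finite cohomological dimension
which admits a proper and expanding combing.

Then $\Gamma$ has a $\gamma$-element. In particular, its Baum--Connes assembly
map is split injective for all coefficients.
\end{cor}

\begin{proof}
The group is torsion-free and has a finite-dimensional classifying space. By
the descent principle of Emerson and Meyer \cite{EM07}, such a group has a dual
Dirac morphism if its coarse co-assembly map is an isomorphism for all
coefficient algebras.
\end{proof}

\section{Covering dimension of the corona}

The following argument is modeled on that of Guilbault and Moran \cite{GM} for
$Z$-boundaries. It uses only the combing rays, so it does not need a
contractible model of the space.

\begin{thm}\label{thm_dimension}
Let $H$ be a coherent and expanding combing on an unbounded proper metric space
$X$.

Then $\dim\partial_HX+1\le\asdim X$. If $X$ has bounded geometry, then
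$\dim\partial_HX<\infty$.
\end{thm}

\begin{proof}
Let $X$ be discrete, and uniformly locally finite in the case of bounded
geometry. Put $Z=\partial_HX$ and extend $H$ as in
Proposition~\ref{prop_coherent}. Let $C$ and $C_1$ be the constants from (A1)
and \eqref{eq_rays}.

Suppose that $\mathcal U$ is a cover of $X$ of multiplicity at most $k+1$ by
sets of diameter at most $A$, such that every ball of radius $C+C_1$ lies in a
member. Such a cover exists for $k=\asdim X$ if this is finite. In the case of
bounded geometry the cover by all these balls will do, for some finite $k$. We
show that $\dim(Z\times[0,1])\le k$. This suffices, because
$\dim(Z\times[0,1])=\dim Z+1$ for non-empty compact metric spaces \cite{Hu}.

Fix $m\ge1$. We have $H_n(z)\to z$ uniformly, and the compactification is
Higson dominated. So there is an $n_0$ such that
\[d(H_n(z),H_{n'}(z'))\le A\implies\od(z,z')\le1/m
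\qquad\text{for all }n,n'\ge n_0.\]
By \eqref{eq_rays} we can choose $n_0<n_1<\dots<n_m$ such that
$|H_{n'}(z')|>|H_n(z)|+A$ for all $z,z'\in Z$ whenever $n\le n_j$ and
$n'\ge n_{j+1}$. Let $\nu\colon[0,1]\to[n_0,n_m]$ be an increasing
homeomorphism with $\nu(j/m)=n_j$, and put $\psi(z,\theta)=H_{\nu(\theta)}(z)$.

Every point of $Z\times[0,1]$ has a neighborhood which $\psi$ maps into a ball
of radius $C+C_1$. Hence the interiors of the sets $\psi^{-1}(U)$,
$U\in\mathcal U$, form an open cover of multiplicity at most $k+1$. Its members
have diameter at most $1/m$ in the direction of $Z$ and at most $2/m$ in the
direction of $[0,1]$. As $m$ was arbitrary, $\dim(Z\times[0,1])\le k$.
\end{proof}

\section{Examples}\label{sec_examples}

The three parts of Theorem~\ref{thmD} are proved in the three subsections.

\subsection{Properness and expandingness are needed}

Every combable space has an expanding combing. Indeed, if $H$ is a combing,
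then so is $(x,n)\mapsto H_{\max\{n-|x|,0\}}(x)$, and at each fixed time this
map is constant outside a bounded set. So for the first part of
Theorem~\ref{thmD} it suffices to find coherently combable examples.

Warped cones have coherent combings \cite[Section~3.2]{EW}. Kitsios, Schick and
Vigolo \cite{KSV} proved that $\mu$ is not surjective for the warped cone of a
free, strongly ergodic action by diffeomorphisms of a group with property~A on
a compact manifold. Such actions exist on $\mathrm{SU}(2)$, and the resulting
cones have bounded geometry.

For injectivity we use the following construction.

\begin{prop}
Let $Y=\bigsqcup_{k\ge1}Y_k$ be a coarse disjoint union of finite metric
spaces. Then there is a coherently combable proper metric space $X$ whose
coarse assembly map is isomorphic to that of $Y$, with degrees shifted by one.
\end{prop}

\begin{proof}
Embed $Y$ isometrically into a Banach space $E$. Choose numbers $L_k$ with
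$L_k\ge k(1+\max_{y\in Y_k}\|y\|)$ and $L_{k+1}\ge L_k+k$. Sending $y\in Y_k$
to $(y,L_k)\in E\oplus\R$ is a coarse embedding, and we identify $Y$ with its
image.

Let $A$ be the closure of the union of the segments from $0$ to the points of
$Y$. The directions of these segments converge to $(0,1)$, so $A$ is proper.
Its radial combing $c_n(v)=\min\{1,n/\|v\|\}\,v$ is coherent and expanding. The
combing corona is a point, because $c_n(v)\to(0,n)$ as $v\to\infty$ in $A$. By
Theorem~\ref{thm_cone}, $A$ is coarsely homotopy equivalent to a ray. So both
$\KX_*(A)$ and $K_*(C^*A)$ vanish. The same holds for the flasque space
$Y\times[0,\infty)$.

Let $X=(A\times\{0\})\cup(Y\times[0,\infty))\subset A\times[0,\infty)$. The
formula
\[H_n(v,s)=\big(c_n(v),\ \min\{s,\max\{n-\|v\|,0\}\}\big)\]
defines a combing of $X$ with $H_mH_n=H_m$ for $m\le n$. The given
decomposition of $X$ is coarsely excisive with intersection $Y$. The claim
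follows from the coarse Mayer--Vietoris sequences \cite{HRY}, which are
compatible with assembly.
\end{proof}

Now take for $Y$ a discretization of Yu's union of spheres
\cite[Section~8]{Yu}, or the union of graphs from \cite{OAI}. In both cases the
assembly map of $Y$ is not injective, so neither is that of $X$.

\subsection{Coherence is needed for \texorpdfstring{$Z$}{Z}-sets}
\label{sec_wall}

A closed subset is a \emph{$Z$-set} if some homotopy starting at the identity
has image in its complement at all positive times. The finiteness obstruction
at infinity prevents compactification by a $Z$-set, as was shown by Chapman and
Siebenmann \cite{CS}. We realize this obstruction in a self-similar space.

Let $Y$ be a connected, finitely dominated CW complex that is not homotopy
equivalent to a finite complex \cite{Wa}. Choose a connected finite complex $K$
and maps $i\colon Y\to K$ and $r\colon K\to Y$ with $ri\simeq\id$. Let $M$ be
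the mapping torus of a simplicial approximation of $ir$, triangulated as a
compact polyhedron. Its infinite cyclic cover $W$ is a two-sided mapping
telescope. Let $\tau$ be the forward deck translation and $W_+$ the forward
half of $W$. Then $W_+\simeq Y$.

By Mather's trick \cite{Ma}, $M\simeq Y\times S^1$, compatibly with the maps to
$S^1$. Rotating the circle gives a homotopy from $\id_M$ to itself whose tracks
wind once backwards, and we may take it to be piecewise linear. Lifting and
iterating it, we obtain a piecewise linear map $F\colon W\times\R\to W$ with
\[F_0=\id,\qquad F_s\tau=\tau F_s,\qquad F_{s+1}=\tau^{-1}F_s.\]

Embed $M$ piecewise linearly into $\R^{N-1}$, and choose a piecewise linear
function $b\colon W\to\R$ with $b\tau=b+1$. Embed $W$ into $\R^N$ by
$w\mapsto2^{b(w)}(1,\bar w)$, where $\bar w\in M$ is the image of $w$. Then
$\tau$ becomes multiplication by $2$. The set $X=W\cup\{0\}$ is closed in
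$\R^N$. We give it the Euclidean metric and the base point $0$.

\begin{prop}
The space $X$ has a proper and expanding combing of controlled length. If $X_0$
is a discretization of $X$, then no metrizable Higson dominated corona $Z$ is a
$Z$-set in $\overline{\cP(X_0)}$.
\end{prop}

By \cite[Theorem~5.7]{EW} and its proof, the corona of a coherent and expanding
combing is such a $Z$-set. So $X$ has no combing with both properties.

\begin{proof}
\step{The combing.}
For $x\in W$ and $t>0$ put $\Phi(x,t)=F_{\log_2(|x|/t)}(x)$. This map is
locally Lipschitz and satisfies
\[\Phi(2x,t)=\Phi(x,t),\qquad\Phi(x,2t)=2\Phi(x,t),\qquad\Phi(x,|x|)=x.\]
By homogeneity and compactness there is an $L\ge1$ such that
\begin{gather*}
t/L\le|\Phi(x,t)|\le Lt,\qquad|\Phi(x,t)-\Phi(x,t')|\le L|t-t'|,\\
|\Phi(x,t)-\Phi(y,t)|\le Lt\,\frac{|x-y|}{\max\{|x|,|y|\}}.
\end{gather*}
For the last estimate one reduces to $t,|x|\in[1,2]$ and $|y|\le|x|$. If
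$|y|\ge1/2$, it is the Lipschitz property on a compact set. Otherwise
$|x-y|\ge1/2$ and the left side is bounded.

Put $H_t(x)=\Phi(x,\min\{t,|x|\})$ for real $t\ge0$, with value $0$ if $t=0$ or
$x=0$. By the estimates, $H$ is Lipschitz and restricts to a proper and
expanding combing, with $H_n(x)=x$ for $n\ge|x|$.

\step{A retraction.}
There is an $L'$ such that every ball $B(x,r)$ of $X$ contracts inside
$B(x,L'r)$. For $r\le\varepsilon|x|$, with a small fixed $\varepsilon$, this
follows from homogeneity and the polyhedral structure of $W$. For
$r\ge\varepsilon|x|$ use the homotopy $H$.

Triangulate $\R^N\setminus X$ by simplices whose diameters do not exceed their
distances to $X$. Send the vertices to nearest points of $X$, and extend over
the skeleta using the above contractions. This gives a continuous retraction
$\kappa\colon\R^N\to X$ with $|\kappa(v)-v|\le L''d(v,X)$ for some constant
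$L''$.

\step{The obstruction.}
Suppose that a homotopy $h_t$ exhibits $Z$ as a $Z$-set in
$\overline{\cP(X_0)}$. Let $\oX=X\cup Z$ be the corresponding compactification
of $X$, with a metric $\od$. We first transfer $h$ to $\oX$, as in
\cite[Lemma~7.5]{EW}.

A partition of unity gives a continuous map $\alpha\colon X\to P_R(X_0)$ close
to the canonical coarse equivalence. Let $\beta\colon\cP(X_0)\to X$ be the
affine extension of $X_0\subset\R^N$, followed by $\kappa$. The homotopy
$k_s(x)=\kappa((1-s)x+s\beta\alpha(x))$ from the identity to $\beta\alpha$ has
uniformly bounded tracks. By Higson domination, $\alpha$, $\beta$ and $k$
extend continuously by the identity of $Z$. With $e(x)=\od(x,Z)$, the formula
\[h'_t(x)=\begin{cases}k_{t/e(x)}(x)&\text{if }t<e(x),\\
\beta h_{t-e(x)}\alpha(x)&\text{if }t\ge e(x)\end{cases}\]
shows that $Z$ is a $Z$-set in $\oX$.

The set $Q=W_+\cup Z$ is a compact neighborhood of $Z$ in $\oX$. Multiplying
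the time parameter of $h'$ by a small cut-off function that is positive on $Z$,
we see that $Z$ is a $Z$-set in $Q$. Hence $Q\simeq W_+$, and $Q$ is dominated
by the locally finite polyhedron $W_+$ through arbitrarily small homotopies. By
Hanner's criterion \cite{Ha}, $Q$ is an absolute neighborhood retract. By
West's theorem \cite{We}, a compact absolute neighborhood retract has the
homotopy type of a finite complex. This contradicts $W_+\simeq Y$.
\end{proof}

\subsection{Controlled length is needed for strict equivalences}

For $k\ge1$ let $\Delta_k$ be the rectangle $[0,e^k]\times[-k,k]$ with the
metric $e^{-2|y|}dx^2+dy^2$. Its diameter and the length of its boundary are
$O(k)$. Attach $(0,0)\in\Delta_k$ to the point $k$ of the ray $[0,\infty)$, and
give the resulting space $X$ the path metric.

Define $H_n$ on the ray by $t\mapsto\min\{t,n\}$. On $\Delta_k$ let it be
constantly the point $n$ of the ray if $n\le k$, and otherwise put
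\[H_n(x,y)=\big(\min\{x,\max\{n-2k,0\}\},\
\operatorname{sgn}(y)\min\{|y|,n-k\}\big).\]
This combing is $1$-Lipschitz and satisfies $H_mH_n=H_m$ for $m\le n$. Each
$H_n$ is constant outside a bounded set. So $H$ is coherent and expanding.

\begin{prop}
The space $X$ has no combing of controlled length. Hence it is not strictly
coarsely homotopy equivalent to a Euclidean cone.
\end{prop}

\begin{proof}
As $X$ is geodesic, a combing of controlled length would have length $O(k)$ on
$\Delta_k$. Apply it to a subdivision of $\partial\Delta_k$ into $O(k)$ arcs of
length at most $1$, and compose with the $1$-Lipschitz retraction
$X\to\Delta_k$. This decomposes the boundary curve into $O(k^2)$ loops of
length at most $A$, where $A$ does not depend on $k$.

Fill each loop inside its convex hull in the coordinates $(x,y)$. The result is
a null-homotopy of $\partial\Delta_k$, so these hulls cover $\Delta_k$. If a
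hull meets the line $y=0$, then its loop stays in the strip $|y|\le A$ and has
width at most $Ae^A$ in the coordinate $x$. Thus $e^k=O(k^2)$, which is absurd.
The second claim follows from Corollary~\ref{cor_characterization}(b).
\end{proof}

\section{Final remarks and open questions}

\subsection*{Uniqueness of the corona}

The corona of Section~\ref{sec_incoherent} depends on choices. The cones over
any two resulting coronas are coarsely homotopy equivalent, and strictly so by
Lemma~\ref{lem_shrink}(b). Lange \cite{La} has shown that the coarse homotopy
type of a Euclidean cone determines the strong shape of its base. So the strong
shape of $Z$ depends only on $X$.

\subsection*{Groups}

Theorem~\ref{thmB} applies to every infinite finitely generated group with a
proper and expanding combing. The passage to the Novikov conjecture uses
descent, and we have not been able to remove its finiteness assumption.

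\begin{question}
Does every torsion-free group with a proper and expanding combing have finite
cohomological dimension? If it has a finite classifying space, does it admit a
$Z$-structure?
\end{question}

The example of Section~\ref{sec_wall} shows that a positive answer to the
second question would have to use the group action.

\subsection*{Injectivity in bounded geometry}

In the first part of Theorem~\ref{thmD}, the example for surjectivity has
bounded geometry, but our construction for injectivity does not preserve
bounded geometry. The following therefore remains open here.

\begin{question}
Is the coarse assembly map injective for every coherently combable space of
bounded geometry?
\end{question}

\end{document}
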